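# Projection stabilisation of meshless finite differences: stability and convergence of any order on scattered nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meshless finite difference formulas are consistent to any order, but a stability theory for the resulting square systems has been missing beyond order two. We prove that every local, boundedly weighted, polynomially exact scheme on quasi-uniform nodes becomes uniformly stable once a local projection term with a sufficiently large fixed parameter is added. The modified scheme keeps one equation per node, bounded stencils and the same polynomial exactness. After an abstract analysis we treat (i) Dirichlet problems on Lipschitz domains, (ii) Neumann problems on smooth domains, (iii) the discrete spectrum and parabolic problems. In each case the scheme converges with its full order of consistency.

## 1. Introduction

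A meshless finite difference method replaces the differential operator at each point of a scattered node set by a weighted sum of nearby values. The weights come from least squares fits, as in the generalised finite differences of Liszka and Orkisz [LO80], or from radial basis functions (RBF-FD), see [FF15]. Formulas exact for polynomials of degree $p$ approximate a second order operator to order $p-1$, and this part of the theory is well understood [DS18]. The stability of the square system is a long-standing open problem. In the general error analysis of Schaback [Sc17], for instance, the stability constant has to be computed from the matrix.

Two main ways around the difficulty are known. If the off-diagonal weights have one sign, a discrete maximum principle applies [DKL84, Se08, YT23]. Such a formula for the Laplacian at $x_i$ cannot be exact for $|x-x_i|^4$, so this approach stops at order two. Alternatively one takes more equations than unknowns and minimises the residual [Sc16, CLS18]. For difference formulas this was analysed by Tominec, Larsson and Heryudono [TLH21] and, on closed manifolds, by Davydov [Da23]. These are the results closest to ours. Meshless Galerkin methods [BBO03] are also stable, but they replace pointwise formulas by accurate integration.

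To our knowledge, no square meshless difference scheme of order higher than two has been proved stable on general quasi-uniform nodes. We obtain such schemes of every order.

Our starting point is Burman's analysis of stabilised Lagrange multipliers [Bu14], which builds on [BF01, BB01]. There an unstable space is repaired by penalising the distance to a stable one. The stable space is needed only in the proof, since a local penalty dominates that distance. Here the stable space is spanned by low eigenfunctions of the differential operator, and the local penalty is the misfit of polynomial least squares fits. This has several useful consequences.

- The original formulas need no sign, symmetry or conservation property.
- The penalty uses only local fits and the volumes of the Voronoi cells.
- The condition number is $O(h^{-2})$, and there are no spurious growing modes.

The added term is related to the hyperviscosity used in RBF-FD computations [FL11, SF18]. Unlike a collocated power of the Laplacian, it is symmetric and nonnegative on every node set.

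The new difficulty is that a difference scheme has no variational structure. The penalty must be large enough to dominate the defects of the formulas, yet small on the stable space. We reconcile these demands by separating three scales: the node spacing $h$, the scale $\varepsilon$ at which the penalty balances the operator, and the resolution $R$ of the stable space. Their ratios are independent of $h$. All stability results concern the stabilised scheme, and Section 5 shows that they are false without the penalty.

Our model problem is
$$Lu:=-\nabla\cdot(\kappa\nabla u)+cu=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Gamma:=\partial\Omega. \tag{1.1}$$
Here $\Omega\subset\mathbb R^d$, $d=2,3$, is a bounded Lipschitz domain. The coefficients are smooth on $\mathbb R^d$, the matrix $\kappa$ is symmetric and uniformly positive definite, and $c\ge0$. We fix $p\ge2$ and write $\partial_\nu w=\kappa\nabla w\cdot n$.

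The $L^2(G)$-norm is $\|\cdot\|_G$, and $\|\cdot\|_{k,G}$, $|\cdot|_{k,G}$ are the $H^k(G)$-norm and seminorm. We omit $G$ when it is the whole domain. Constants hidden in $\lesssim$ and $\simeq$ do not depend on $h$, $\varepsilon$, the stabilisation parameter, or the particular nodes and formulas.

## 2. Abstract setting

Let $0<\varepsilon\le1$. For $j=0,1,2$ define the functions
$$N_jw:=\Big(\sum_{k=j}^{p+1}\varepsilon^{2(k-j)}|D^kw|^2\Big)^{1/2},$$
so that $\varepsilon N_2w\le N_1w$ and $\varepsilon N_1w\le N_0w$. On a fixed bounded Lipschitz domain $D$, the interpolation and trace inequalities [AF03, Ch. 5] give
$$\|N_jw\|\lesssim|w|_j+\varepsilon^{p+1-j}|w|_{p+1},\qquad \|D^jw\|_{\partial D}\lesssim\varepsilon^{-1/2}\|N_jw\|,\qquad j=0,1. \tag{2.1}$$

In this section $D$ is smooth and $V$ is $H^1_0(D)$ or $H^1(D)$. We assume that
$$a(w,\varphi):=(\kappa\nabla w,\nabla\varphi)+(cw,\varphi)$$
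is coercive on $V$. Let $s$ be a symmetric, positive semidefinite bilinear form on $Y:=V\cap H^{p+1}(D)$ with
$$s(\varphi,\varphi)^{1/2}\lesssim\varepsilon^p|\varphi|_{p+1}\qquad\forall\varphi\in Y. \tag{2.2}$$
We consider a function $w\in Y$ and a number $\Phi\ge0$ such that
$$|a(w,\varphi)+s(w,\varphi)|\le\Phi\|N_0\varphi\|\qquad\forall\varphi\in Y, \tag{2.3}$$
$$\varepsilon^p|w|_{p+1}\lesssim s(w,w)^{1/2}+\varepsilon\Phi. \tag{2.4}$$
Our aim is an $H^2$-bound for $w$. Difference quotients are of no help, because $s$ will be as irregular as the nodes.

Let $R=K\varepsilon$, with $K\ge1$ to be chosen. Until it is chosen, all constants are independent of $K$. The stable space $W$ is the span of those eigenfunctions of $a$ on $V$ whose eigenvalues are at most $R^{-2}$. Write $w=z+y$, where $z$ is the $L^2$-projection of $w$ onto $W$. The eigenfunction expansion gives
$$a(y,\varphi)=0\quad\forall\varphi\in W,\qquad \|y\|\le R\,a(y,y)^{1/2}. \tag{2.5}$$
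The projection therefore takes over the role of the Fortin interpolant in [Bu14]. By elliptic regularity,
$$\|\varphi\|_k\lesssim\|L^{k/2}\varphi\|\le R^{j-k}\|L^{j/2}\varphi\|,\qquad\varphi\in W,\quad0\le j\le k\le p+1. \tag{2.6}$$

We first control the stable component up to the penalty.

**Lemma 2.1.** *If (2.2) and (2.3) hold, then*
$$R\|Lz\|\lesssim R\Phi+K^{-p}s(w,w)^{1/2}.$$

*Proof.* Take $\varphi=Lz\in W$ in (2.3). By (2.5), $a(w,\varphi)=\|Lz\|^2$. By (2.6) and (2.2),
$$\|N_0\varphi\|\lesssim\|Lz\|,\qquad s(\varphi,\varphi)^{1/2}\lesssim K^{-p}R^{-1}\|Lz\|.$$
The Cauchy–Schwarz inequality for $s$ gives the claim. ∎

**Theorem 2.2.** *If (2.2)–(2.4) hold, then*
$$\|w\|_1+\|N_2w\|\lesssim\Phi.$$
*If $V=H^1(D)$, then also $\varepsilon^{-1/2}\|\partial_\nu w\|_{\partial D}\lesssim\Phi$.*

*Proof.* Set $\sigma=s(w,w)^{1/2}$ and $e=a(y,y)^{1/2}$. By (2.6) and Lemma 2.1,
$$\varepsilon^p|z|_{p+1}\lesssim K^{-p}R\|Lz\|\lesssim R\Phi+K^{-2p}\sigma. \tag{2.7}$$
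Together with (2.4), (2.1) and (2.5), this gives
$$\varepsilon^p|y|_{p+1}\lesssim\sigma+R\Phi,\qquad \|N_0y\|\lesssim R(e+\sigma+R\Phi). \tag{2.8}$$
Now take $\varphi=y$ in (2.3), and bound $s(w,z)$ by (2.2) and (2.7):
$$e^2+\sigma^2=a(w,y)+s(w,y)+s(w,z)\lesssim R\Phi(e+\sigma+R\Phi)+K^{-2p}\sigma^2.$$
Fix $K$ so large that the last term can be absorbed. Then $e+\sigma\lesssim\varepsilon\Phi$.

Lemma 2.1 and (2.6) now give $\|z\|_1+\|N_2z\|\lesssim\Phi$. By (2.1) and (2.8), $\|y\|_1+\|N_1y\|\lesssim\varepsilon\Phi$, and hence $\|N_2y\|\lesssim\Phi$. This proves the first bound. If $V=H^1(D)$, then $\partial_\nu z=0$, and the second bound follows from the trace inequality (2.1) for $y$. ∎

## 3. Stabilisation using local polynomial fits

Let $X=\{x_i\}\subset\overline\Omega$ be finite, and let $X_\Gamma=X\cap\Gamma$.

**Assumption [A1].** Every point of $\overline\Omega$ is within distance $h$ of $X$, and every point of $\Gamma$ is within distance $h$ of $X_\Gamma$. Distinct nodes are at least $qh$ apart, for a fixed $q\in(0,1]$.

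Let $\omega_i$ be the Voronoi cell of $x_i$ in $\Omega$, and set $m_i=|\omega_i|\simeq h^d$. We identify a nodal vector $v$ with the function equal to $v_i$ on $\omega_i$. The vector of nodal values of a continuous function $w$ is $I_hw$.

**Assumption [A2].** At each node where the differential equation is imposed, we are given a formula $(L_hv)_i=\sum_j l_{ij}v_j$ such that, for a fixed $C_0$,
$$l_{ij}=0\ \text{ if }|x_i-x_j|>C_0h,\qquad\sum_j|l_{ij}|\le C_0h^{-2},\qquad(L_hI_hP)_i=LP(x_i)\quad\forall P\in\mathbb P_p.$$

On a domain with a cone condition, and for small $h$, the value of $P\in\mathbb P_p$ at any point is bounded by a constant times its largest value at the nodes within distance $O(h)$ [We05, Thm. 3.14]. Since $\Omega\cap B(x_i,h)$ contains a ball of radius $\simeq h$, there is an $r_0$ such that
$$\|P\|_{L^\infty(B(x_i,h))}\lesssim\max_{|x_j-x_i|\le r_0h}|P(x_j)|\qquad\forall P\in\mathbb P_p. \tag{3.1}$$

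**Example.** Take stencils of radius $O(h)$ that contain the nodes in (3.1). Least squares formulas then satisfy [A2] by (3.1). So do RBF-FD formulas based on $|x|^{2k+1}$, $1\le k\le p$, augmented by $\mathbb P_p$, because the rescaled stencils lie in a compact set of unisolvent configurations. Cartesian schemes with one-sided formulas near a curved boundary are also covered, provided [A1] and [A2] hold.

Fix $r\ge r_0+3$, and let $X_i$ be the set of nodes within distance $rh$ of $x_i$. Let $\pi_iv\in\mathbb P_p$ be the least squares fit of $v$ on $X_i$. For a parameter $\gamma\ge1$ define
$$s_i(v,v'):=\gamma h^{d-2}\sum_{x_j\in X_i}\big(v_j-\pi_iv(x_j)\big)\big(v'_j-\pi_iv'(x_j)\big),\qquad s:=\sum_is_i.$$
These forms act on continuous functions through their nodal values. With $e_i$ the $i$-th unit vector, the stabilised formula is
$$(L_h^\gamma v)_i:=(L_hv)_i+m_i^{-1}s(v,e_i). \tag{3.2}$$
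It is exact on $\mathbb P_p$, its stencil has radius at most $\max(C_0,2r)h$, and its weights are $O(\gamma h^{-2})$. Taylor's formula therefore gives
$$|(L_h^\gamma I_hu)_i-Lu(x_i)|\lesssim\gamma h^{p-1}\|u\|_{C^{p+1}(\overline\Omega)}. \tag{3.3}$$

To connect with Section 2, set
$$\eta:=\gamma^{-1/(2p)},\qquad\varepsilon:=h/\eta,\qquad\text{so that }\gamma h^{2p}=\varepsilon^{2p}.$$
From now on $\gamma$ is large and $h\le\eta$. Thus $h\le\varepsilon\le1$.

Since $\Omega$ is Lipschitz, there are open sets $G_i\subset\Omega\cap B(x_i,Ch)$, each star-shaped with respect to a ball of radius $\simeq h$, whose closures contain all points of $\overline\Omega$ within distance $\max(C_0,r)h$ of $x_i$. One takes a ball in the interior, and a coordinate cylinder cut by $\Gamma$ near the boundary. These sets have bounded overlap. The scaled Sobolev, trace and Bramble–Hilbert inequalities hold on them uniformly [BS08].

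**Lemma 3.1.** *For $w\in H^{p+1}(G_i)$,*
$$\|w-w(x_i)\|_{L^\infty(G_i)}\lesssim h^{1-d/2}\|N_1w\|_{G_i}, \tag{3.4}$$
$$s_i(w,w)^{1/2}\lesssim\varepsilon^p|w|_{p+1,G_i}, \tag{3.5}$$
$$\|(L_hI_hw)_i-Lw\|_{\omega_i}\lesssim h\|w\|_{3,G_i}\lesssim\eta\big(\|N_2w\|_{G_i}+\|w\|_{1,G_i}\big). \tag{3.6}$$

*Proof.* For (3.4), apply the scaled embedding $H^2\subset L^\infty$ to $w$ minus its mean and use $h\le\varepsilon$. For (3.5), note that
$$s_i(w,w)\lesssim\gamma h^{d-2}\inf_{P\in\mathbb P_p}\|w-P\|^2_{L^\infty(G_i)}\lesssim\gamma h^{2p}|w|^2_{p+1,G_i}.$$
For (3.6), choose $P\in\mathbb P_2$ with
$$h^{d/2-2}\|w-P\|_{L^\infty(G_i)}+\|w-P\|_{2,G_i}\lesssim h|w|_{3,G_i}.$$
By exactness,
$$(L_hI_hw)_i-Lw=(L_hI_h(w-P))_i+\big(LP(x_i)-LP\big)+L(P-w).$$
In $L^2(\omega_i)$, the first and last terms are $\lesssim h|w|_{3,G_i}$. The middle one is $\lesssim h\|P\|_{2,G_i}$, because $D^3P=0$ and the coefficients are smooth. Finally, $h=\eta\varepsilon$. ∎

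Summing (3.4) gives
$$\|w-I_hw\|\lesssim h\|N_1w\|\le\eta\|N_0w\|,\qquad\|I_hw\|\lesssim\|N_0w\|. \tag{3.7}$$

The next lemma is a converse of (3.5) and is proved in the Appendix. Like the space $W$, the lifting is not needed to set up or solve the scheme.

**Lemma 3.2.** *There is a linear map $v\mapsto\tilde v\in C^\infty(\overline\Omega)$ with $I_h\tilde v=v$ and*
$$\varepsilon^{2p}|\tilde v|^2_{p+1,\omega_i}\lesssim\sum_{|x_j-x_i|\le3h}s_j(v,v). \tag{3.8}$$
*Moreover, $\|u-\widetilde{I_hu}\|_2\lesssim h^{p-1}\|u\|_{C^{p+1}(\overline\Omega)}$.*

## 4. Projection stabilisation of difference schemes: applications

To treat the spectrum at the same time, we fix $\vartheta\in(\pi/2,\pi)$ and let $\lambda$ range over $\Sigma:=\{|\arg\lambda|\le\vartheta\}\cup\{0\}$. We will use
$$|\lambda\alpha+\beta|\ge\cos(\vartheta/2)\,(|\lambda|\alpha+\beta),\qquad\alpha,\beta\ge0. \tag{4.1}$$
Forms are extended sesquilinearly. Estimates proved for real vectors extend to complex ones by taking real and imaginary parts.

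### 4.1 Dirichlet conditions on Lipschitz domains

#### 4.1.1 Finite difference formulation

The scheme for (1.1) is: find $u_h$ such that
$$(L_h^\gamma u_h)_i=f(x_i)\quad(x_i\notin\Gamma),\qquad(u_h)_i=g(x_i)\quad(x_i\in\Gamma). \tag{4.2}$$
In this subsection all difference operators are given the value zero at boundary nodes.

#### 4.1.2 Local verification of the abstract assumptions

There is no global $H^2$-regularity on a Lipschitz domain, so we apply Theorem 2.2 on interior balls.

**Lemma 4.1.** *There is a constant $K_0\ge8$ with the following property. Let $B_k=B(x_*,k\ell)$, where $\ell\ge K_0\varepsilon$ and $B_4\subset\Omega$. Then every nodal vector $v$, with $w=\tilde v$, satisfies*
$$\ell\|N_2w\|_{B_1}\lesssim\ell\|L_h^\gamma v\|_{B_4}+\eta\ell\|N_2w\|_{B_4}+\|w\|_{B_4}+\|N_1w\|_{B_4}.$$

*Proof.* Choose $K_0\ge 8$ such that $G_i\subset B(x_i,K_0h/8)$ for all $i$. Let $a_0$ be the form $a$ with $c=0$, and let $\varphi\in H^{p+1}$ be supported in $B_2$. Multiplying (3.2) by $m_i\varphi(x_i)$ and summing gives
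$$a_0(w,\varphi)+s(w,\varphi)=(L_h^\gamma v+Lw-L_hv,I_h\varphi)+(Lw,\varphi-I_h\varphi)-(cw,\varphi).$$
By (3.6) and (3.7),
$$|a_0(w,\varphi)+s(w,\varphi)|\lesssim\Phi_0\|N_0\varphi\|, \tag{4.3}$$
where $\Phi_0:=\|L_h^\gamma v\|_{B_4}+\eta\|N_2w\|_{B_4}+\|w\|_{1,B_4}$. It suffices to deduce from (4.3), (3.5) and (3.8) that
$$\ell\|N_2w\|_{B_1}\lesssim\ell\Phi_0+E,\qquad E:=\|N_1w\|_{B_4}.$$

With $\Phi_0$ regarded as a number, this implication is unchanged when a constant is subtracted from $w$. It is also invariant under dilation, with $h$ and $\varepsilon$ divided by $\ell$. The dilated coefficient $\kappa$ stays uniformly smooth and elliptic. We may therefore assume $\ell=1$ and, by Poincaré's inequality, $\|w\|_{B_4}\lesssim E$.

Choose $\chi\in C_0^\infty(B_2)$ with $\chi=1$ on $B_1$, and put $\chi_i=\chi(x_i)$. Let $\sum'$ denote summation over the $i$ with $G_i\subset B_3$, and let $s'=\sum's_i$. This form satisfies (2.2) on $B_3$, and it agrees with $s$ if one argument is supported in $B_2$. By (3.5) and the Leibniz rule,
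$$\beta(\varphi):=\Big({\sum}'s_i\big((\chi-\chi_i)\varphi,(\chi-\chi_i)\varphi\big)\Big)^{1/2}\lesssim\varepsilon^p\big(h|\varphi|_{p+1,B_3}+\|\varphi\|_{p,B_3}\big).$$
Hence, for $\varphi\in H^{p+1}(B_3)$,
$$\beta(\varphi)+\varepsilon s'(\varphi,\varphi)^{1/2}\lesssim\|N_0\varphi\|_{B_3},\qquad \beta(w)+\varepsilon s'(w,w)^{1/2}\lesssim\varepsilon E.$$
It follows that
$$|s'(\chi w,\varphi)-s'(w,\chi\varphi)|=\Big|{\sum}'\big[s_i((\chi-\chi_i)w,\varphi)-s_i(w,(\chi-\chi_i)\varphi)\big]\Big|\lesssim E\|N_0\varphi\|_{B_3}.$$
Integration by parts gives
$$|a_0(\chi w,\varphi)-a_0(w,\chi\varphi)|=\big|\big(\nabla\cdot(w\kappa\nabla\chi)+\kappa\nabla w\cdot\nabla\chi,\varphi\big)\big|\lesssim E\|\varphi\|_{B_3}.$$
Using (4.3) for $\chi\varphi$, we see that $\chi w$ satisfies (2.3) for $a_0$ and $s'$, with $V=H^1_0(B_3)$ and $\Phi\simeq\Phi_0+E$.

It remains to check (2.4). By the Leibniz rule and (3.8),
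$$\begin{aligned}\varepsilon^p|\chi w|_{p+1}&\lesssim\Big({\sum}'(\chi_i^2+h^2)s_i(w,w)\Big)^{1/2}+\varepsilon E\\&\lesssim s'(\chi w,\chi w)^{1/2}+\beta(w)+\varepsilon E.\end{aligned}$$
Since $\beta(w)\lesssim\varepsilon E$, Theorem 2.2 applies and gives $\|N_2w\|_{B_1}\lesssim\Phi_0+E$. ∎

#### 4.1.3 Stability and convergence

Define
$$\delta:=h+\operatorname{dist}(\cdot,\Gamma),\qquad\delta_\lambda:=\min\{\delta,|\lambda|^{-1/2}\},\qquad\delta_0:=\delta,$$
$$|||v|||_\lambda:=|\lambda|^{1/2}\|v\|+\|\tilde v/\delta\|+\|N_1\tilde v\|+\|\delta_\lambda N_2\tilde v\|.$$

**Theorem 4.2.** *Assume [A1] and [A2]. There is a $\gamma_0$, depending only on $\Omega,L,p,q,r,C_0$ and $\vartheta$, with the following property. If $\gamma\ge\gamma_0$, $h\le\gamma^{-1/(2p)}$ and $\lambda\in\Sigma$, then every $v$ vanishing on $X_\Gamma$ satisfies*
$$|||v|||_\lambda\lesssim\|\delta_\lambda(\lambda+L_h^\gamma)v\|.$$

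*Proof.* Set $w=\tilde v$, $F=(\lambda+L_h^\gamma)v$ and $E=|\lambda|^{1/2}\|v\|+\|N_1w\|$.

*Boundary values.* Since $w$ vanishes on $X_\Gamma$, (3.4) and [A1] give
$$\|w\|_\Gamma\lesssim h^{1/2}\|N_1w\|. \tag{4.4}$$
In one variable, integration by parts shows that
$$\int_0^T\frac{|\psi|^2}{(t+h)^2}\,dt\le\frac2h|\psi(0)|^2+4\int_0^T|\psi'|^2\,dt.$$
We use this in boundary charts, and Friedrichs' inequality in the interior. The result is $\|w/\delta\|\lesssim|w|_1+h^{-1/2}\|w\|_\Gamma$. With (4.4) and (3.7) we obtain
$$\|w\|_1+\|w/\delta\|+\|v/\delta\|\lesssim\|N_1w\|,\qquad\|v/\delta_\lambda\|\lesssim E. \tag{4.5}$$

*Second derivatives.* The weight $\rho:=\max\{\delta_\lambda,h\}$ is 1-Lipschitz and varies by a bounded factor on each $G_i$. Where $\rho<8K_0\varepsilon$ we have $\rho N_2w\lesssim N_1w$.

At any other point $x$, put $\ell_x=\rho(x)/8$. Then $B(x,4\ell_x)\subset\Omega$, and $\rho=\delta_\lambda\simeq\ell_x$ on this ball. Choose a maximal family of such points for which the balls $B(x,\ell_x/4)$ are disjoint. The balls $B(x,\ell_x)$ cover $\{\rho\ge8K_0\varepsilon\}$, and the balls $B(x,4\ell_x)$ have bounded overlap.

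Square and sum Lemma 4.1 over this family, using $L_h^\gamma v=F-\lambda v$ and $|\lambda|\|\delta_\lambda v\|\le E$. This gives
$$\|\rho N_2w\|\lesssim\|\delta_\lambda F\|+E+\eta\|\rho N_2w\|.$$
For $\gamma_0$ large the last term is absorbed, so
$$\|\rho N_2w\|\lesssim\|\delta_\lambda F\|+E. \tag{4.6}$$

*Energy.* Testing with $v$ and using Green's formula gives
$$\lambda\|v\|^2+a(w,w)+s(v,v)=(F,v)+(Lw-L_hv,v)+(Lw,w-v)+(\partial_\nu w,w)_\Gamma.$$
By (4.1), (3.8) and (2.1), the modulus of the left side is $\gtrsim E^2$. The terms on the right satisfy
$$\begin{aligned}
|(F,v)|&\lesssim\|\delta_\lambda F\|E&&\text{by (4.5)},\\
|(Lw-L_hv,v)|&\lesssim\eta\,(\|\rho N_2w\|+E)\,E&&\text{by (3.6), (4.5)},\\
|(Lw,w-v)|&\lesssim\varepsilon^{-1}E\cdot hE=\eta E^2&&\text{by (3.7), (4.5)},\\
|(\partial_\nu w,w)_\Gamma|&\lesssim\varepsilon^{-1/2}E\cdot h^{1/2}E=\eta^{1/2}E^2&&\text{by (2.1), (4.4)}.
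\end{aligned}$$
Only the cells of interior nodes contribute to the second term. Inserting (4.6), we find
$$E^2\lesssim\|\delta_\lambda F\|E+\eta^{1/2}E^2.$$
For $\gamma_0$ large this gives $E\lesssim\|\delta_\lambda F\|$. The theorem follows from (4.5) and (4.6). ∎

**Corollary 4.3.** *Under the assumptions of Theorem 4.2, the system (4.2) has a unique solution, and the following hold.*

*(i) If $u\in C^{p+1}(\overline\Omega)$, then*
$$\|u-\tilde u_h\|_1+\|\delta D^2(u-\tilde u_h)\|+\max_i\delta(x_i)^{d/2-1}|u(x_i)-(u_h)_i|\lesssim\gamma h^{p-1}\|u\|_{C^{p+1}(\overline\Omega)}.$$

*(ii) Let $g=0$ and $f\in L^2(\Omega)$, and fix $\gamma$. If vectors $v_h$ vanish on $X_\Gamma$ and $\|\delta(L_h^\gamma v_h-f)\|\to0$ as $h\to0$, then $\tilde v_h\to u$ in $H^1(\Omega)$. In particular $\tilde u_h\to u$ for every $f\in C(\overline\Omega)$.*

*Proof.* The system is square, and it is injective by Theorem 4.2 with $\lambda=0$.

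For (i), apply the theorem to $v=I_hu-u_h$ and use (3.3) and Lemma 3.2. The nodal bound follows from
$$|v_i|\lesssim\delta(x_i)^{1-d/2}|||v|||_0.$$
If $\operatorname{dist}(x_i,\Gamma)\ge h$, this is the Sobolev inequality on the ball about $x_i$ whose radius is half that distance. Otherwise it follows from $|v_i|\lesssim h^{1-d/2}\|v/\delta\|_{\omega_i}$ and (4.5).

For (ii), apply the theorem to $v_h-I_h\varphi$ with $\varphi\in C_0^\infty(\Omega)$. This gives
$$\limsup_{h\to0}\|\tilde v_h-u\|_1\lesssim\|u-\varphi\|_1+\|\operatorname{dist}(\cdot,\Gamma)\,L(u-\varphi)\|.$$
To make the right side arbitrarily small, cut $u$ off in a thin boundary strip and then mollify. The cut-off error tends to zero because $\nabla u$, $f$ and, by Hardy's inequality, $u/\operatorname{dist}(\cdot,\Gamma)$ belong to $L^2$. The mollification error tends to zero because $u\in H^2_{\rm loc}$. ∎

Symmetry and positivity of the operator are not essential.

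**Corollary 4.4.** *Let $L'=L+T$, where $Tu=b\cdot\nabla u+c'u$ has smooth coefficients. Assume that $L'$ is injective on $H^1_0(\Omega)$, that [A1] holds, and that $L_h'$ satisfies [A2] for $L'$. For each sufficiently large $\gamma$ there are $h_0>0$ and $C$ such that*
$$|||v|||_0\le C\|\delta L_h'^{\gamma}v\|$$
*whenever $h\le h_0$ and $v$ vanishes on $X_\Gamma$. Hence Corollary 4.3(i) holds for $L'$, with a constant depending on $\gamma$.*

*Proof.* Let $T_h$ be the least squares formulas for $T$ on the patches $X_i$. Their weights are $O(h^{-1})$, so $L_h:=L_h'-T_h$ satisfies [A2] for $L$. The proof of (3.6), with a linear polynomial, gives
$$\|(T_hv)_i-T\tilde v\|_{\omega_i}\lesssim h\|\tilde v\|_{2,G_i}$$
at interior nodes. By (4.5), and since $\delta\le2h$ on the cells of boundary nodes,
$$\|T_hv\|\lesssim\|N_1\tilde v\|,\qquad\|\delta(T_hv-T\tilde v)\|\lesssim h|||v|||_0. \tag{4.7}$$
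Put $F=L_h'^\gamma v$. Theorem 4.2 with $\lambda>0$ gives
$$\|N_1\tilde v\|\lesssim\|\delta F\|+\lambda^{1/2}\|v\|+\lambda^{-1/2}\|N_1\tilde v\|.$$
Fix $\lambda$ large enough to absorb the last term. Applying the theorem again with $\lambda=0$, we obtain
$$|||v|||_0\lesssim\|\delta F\|+\|v\|. \tag{4.8}$$

Suppose the claim fails. Then there is a sequence of schemes and vectors with $h\to0$, $|||v|||_0=1$ and $\|\delta F\|\to0$. Along a subsequence, $\tilde v$ converges to some $w$ weakly in $H^1$, and strongly in $L^2$ and $H^1_{\rm loc}$. Since $\delta$ is small near $\Gamma$, it follows that $\|\delta T(\tilde v-w)\|\to0$. By (4.7), $\|\delta(L_h^\gamma v+Tw)\|\to0$.

Corollary 4.3(ii) now shows that $w\in H^1_0(\Omega)$ and $Lw=-Tw$, so $w=0$. Then $\|v\|\to0$ by (3.7), which contradicts (4.8). ∎

### 4.2 Neumann conditions on smooth domains

#### 4.2.1 Finite difference formulation

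Let $\Gamma$ be smooth, let $c>0$ on $\overline\Omega$, and replace the boundary condition by $\partial_\nu u=g$. We assume [A2] at all nodes. At the boundary nodes we also take formulas $\partial_{\nu,h}$ for $\partial_\nu$ that are exact on $\mathbb P_p$, with stencil radius at most $C_0h$ and absolute weight sum at most $C_0h^{-1}$.

Partition $\Gamma$ into sets $\Gamma_i$ according to the nearest boundary node. Set $\mu_i=|\Gamma_i|$, and $\mu_i=0$ at interior nodes. On $\Gamma$, a nodal vector is identified with the function equal to $v_i$ on $\Gamma_i$. As in the simultaneous approximation terms of [CGA94], we add the boundary residual to the equation: find $u_h$ such that
$$(A_hu_h)_i:=(L_h^\gamma u_h)_i+\frac{\mu_i}{m_i}(\partial_{\nu,h}u_h)_i=f(x_i)+\frac{\mu_i}{m_i}g(x_i)\qquad\forall i. \tag{4.9}$$

#### 4.2.2 Verification of the abstract assumptions

**Theorem 4.5.** *There is a $\gamma_0$ such that, if $\gamma\ge\gamma_0$, $h\le\gamma^{-1/(2p)}$ and $\lambda\in\Sigma$, then every $v$ satisfies*
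$$|\lambda|\|v\|+\|\tilde v\|_2\lesssim\|(\lambda+A_h)v\|.$$
*In particular (4.9) has a unique solution, and for $u\in C^{p+1}(\overline\Omega)$,*
$$\|u-\tilde u_h\|_2+\max_i|u(x_i)-(u_h)_i|\lesssim\gamma h^{p-1}\|u\|_{C^{p+1}(\overline\Omega)}.$$

*Proof.* Put $w=\tilde v$, $F=(\lambda+A_h)v$ and
$$Q:=\|w\|_1+\|N_2w\|+\varepsilon^{-1/2}\|\partial_\nu w\|_\Gamma.$$
The proof of (3.6), with a linear polynomial and the trace inequality on $G_i$, gives
$$\|\partial_{\nu,h}v-\partial_\nu w\|_\Gamma\lesssim h^{1/2}\|w\|_2.$$
For $\varphi\in H^{p+1}(\Omega)$, (3.4) and (2.1) give
$$\|\varphi-I_h\varphi\|_\Gamma\lesssim h^{1/2}\varepsilon^{-1}\|N_0\varphi\|,\qquad\|I_h\varphi\|_\Gamma\lesssim\varepsilon^{-1/2}\|N_0\varphi\|.$$
By Green's formula,
$$\begin{aligned}(A_hv,I_h\varphi)-a(w,\varphi)-s(w,\varphi)={}&(L_hv-Lw,I_h\varphi)+(Lw,I_h\varphi-\varphi)\\&+(\partial_{\nu,h}v-\partial_\nu w,I_h\varphi)_\Gamma+(\partial_\nu w,I_h\varphi-\varphi)_\Gamma.\end{aligned}$$
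The bounds above, together with (3.6) and (3.7), therefore yield
$$|(A_hv,I_h\varphi)-a(w,\varphi)-s(w,\varphi)|\lesssim\eta^{1/2}Q\|N_0\varphi\|. \tag{4.10}$$
Thus (2.3) holds on $D=\Omega$ with $V=H^1(\Omega)$ and $\Phi\simeq\|A_hv\|+\eta^{1/2}Q$. Conditions (2.2) and (2.4) follow from (3.5) and (3.8). For $\gamma_0$ large, Theorem 2.2 gives
$$Q\lesssim\|F\|+|\lambda|\|v\|. \tag{4.11}$$

Next take $\varphi=w$ in (4.10), and set $E=\|w\|+\|N_1w\|$. By (4.1), (3.8) and (2.1),
$$|\lambda|\|v\|^2+E^2\lesssim\|F\|\|v\|+\eta^{1/2}Q\|N_0w\|.$$
We have $\|N_0w\|\lesssim\|v\|+\varepsilon E$ by (3.7), and $\varepsilon Q\lesssim E$ by (2.1). After absorbing $\eta^{1/2}E^2$, we obtain
$$|\lambda|\|v\|\lesssim\|F\|+\eta^{1/2}Q.$$
Together with (4.11), this proves stability for $\gamma_0$ large.

The boundary formulas have truncation error $O(h^p)$, and $\mu_i/m_i\lesssim h^{-1}$. The error bound therefore follows from (3.3), Lemma 3.2 and the embedding $H^2\subset L^\infty$. ∎

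**Remark 4.6.** For $\lambda=0$, Theorems 4.2 and 4.5 need the volumes only to a fixed relative accuracy. Replacing $m_i$ by $(1+\alpha_i)m_i$ amounts, after scaling the rows, to replacing $(L_hv)_i$ by $(1+\alpha_i)(L_hv)_i$. This changes $\eta$ in the final bound of (3.6) to $\eta+\max_i|\alpha_i|$. If $\max_i|\alpha_i|$ is below a constant independent of $h$, the extra term is absorbed in the same way.

### 4.3 The spectrum and parabolic problems

Let $A_h$ be the matrix in (4.9), or the matrix $L_h^\gamma$ acting on vectors that vanish on $X_\Gamma$. Operator norms are taken with respect to $\|\cdot\|$.

**Corollary 4.7.** *Under the assumptions of Theorem 4.5 or 4.2, respectively, the following hold.*

*(i) Every eigenvalue $\zeta$ of $A_h$ satisfies $|\arg\zeta|<\pi-\vartheta$ and $|\zeta|\gtrsim1$. The condition number is $\lesssim\gamma h^{-2}$.*

*(ii) There is an $\alpha>0$, independent of $h$ and $\gamma$, such that $\|e^{-tA_h}\|\lesssim e^{-\alpha t}$ for $t\ge0$.*

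*(iii) Let $u$ solve $\partial_tu+Lu=f$ with the corresponding boundary condition. The method of lines solution with $u_h(0)=I_hu(0)$ satisfies*
$$\sup_{t\ge0}\|I_hu(t)-u_h(t)\|\lesssim\gamma h^{p-1}\sup_{t\ge0}\|u(t)\|_{C^{p+1}(\overline\Omega)}.$$

*Proof.* Both theorems give
$$\|(\lambda+A_h)^{-1}\|\lesssim(1+|\lambda|)^{-1}\qquad\text{on }\Sigma.$$
Each row and column of $A_h$ has boundedly many nonzero entries, all of size $O(\gamma h^{-2})$. This proves (i).

By a Neumann series, the resolvent bound extends to $\Sigma-\alpha$ for a small fixed $\alpha>0$. Since $\vartheta>\pi/2$, the contour integral for an analytic semigroup [Pa83, §2.5] gives (ii).

The error $e=I_hu-u_h$ solves $e'+A_he=\tau$ with $e(0)=0$, where $\tau$ is the truncation error. Duhamel's formula gives (iii). ∎

## 5. An example without stabilisation

The following elementary example shows that [A1] and [A2] alone do not give stability. Let $L=-\Delta$, fix a stencil size $n\ge\dim\mathbb P_p$, and choose $n$ points in the unit ball on which no nonzero element of $\mathbb P_p$ vanishes identically.

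Start from nodes satisfying [A1] with spacing $h/2$. Remove those in an interior ball $B(x_*,h/4)$, and insert a copy of the $n$ points scaled to $B(x_*,h/16)$. The new set satisfies [A1] with spacing $h$ and with $q$ independent of $h$. For each inserted node, the $n$ nearest nodes are exactly the inserted ones. By scaling, this stencil carries formulas satisfying [A2].

Whichever such formulas are chosen, the corresponding $n$ rows are supported in the same $n$ columns and have zero sum. They are therefore linearly dependent, whatever formulas are used at the other nodes. So the usual nearest neighbour rule, with any fixed stencil size, produces singular matrices for arbitrarily small $h$. Theorem 4.2 shows that the penalty (3.2) repairs every such scheme satisfying [A2].

## 6. Conclusion

Penalising the distance to local polynomials turns any scheme satisfying [A1] and [A2] into a stable one of the same order. This gives square, sparse and convergent meshless difference schemes of every order, for Dirichlet problems on Lipschitz domains and Neumann problems on smooth domains. The same estimates control the spectrum and the method of lines.

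The threshold $\gamma_0$ is independent of $h$ and of the particular nodes. The proof does not provide a practical value for it, and we report no computations. Strongly graded nodes and hyperbolic equations are not covered.

## Appendix: construction of the lifting

We prove Lemma 3.2 by blending the local fits with a partition of unity, in the manner of [MB96]. Intersect the Voronoi cell of $x_i$ in $\mathbb R^d$ with $B(x_i,3h/2)$. Let $\psi_i$ be the indicator function of this set, mollified with radius $qh/4$. By [A1],
$$\sum_i\psi_i=1\ \text{near }\overline\Omega,\qquad\operatorname{supp}\psi_i\subset B(x_i,2h),\qquad\psi_i(x_j)=\delta_{ij},\qquad|D^k\psi_i|\lesssim h^{-k}.$$
Define
$$P_i:=\pi_iv+\big(v_i-\pi_iv(x_i)\big),\qquad\tilde v:=\sum_i\psi_iP_i.$$
Then $\tilde v(x_i)=v_i$. On $\omega_i$ we have
$$\tilde v-P_i=\sum_{|x_j-x_i|\le3h}\psi_j(P_j-P_i).$$
For these $j$, the nodes within distance $r_0h$ of $x_i$ belong to both $X_i$ and $X_j$. Comparing both fits with $v$ at those nodes and using (3.1) gives
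$$\gamma h^{d-2}\|P_j-P_i\|^2_{L^\infty(B(x_i,h))}\lesssim s_i(v,v)+s_j(v,v).$$
Since $D^{p+1}P_i=0$, the Leibniz rule and inverse estimates for polynomials yield
$$|\tilde v|^2_{p+1,\omega_i}\lesssim h^{d-2p-2}\sum_j\|P_j-P_i\|^2_{L^\infty(B(x_i,h))}\lesssim\gamma^{-1}h^{-2p}\sum_js_j(v,v),$$
with sums over $|x_j-x_i|\le3h$. This is (3.8).

Finally, the lifting reproduces $\mathbb P_p$. By (3.1), $|D^k\tilde v(x)|$ is bounded by $Ch^{-k}$ times the largest $|v_j|$ within distance $O(h)$ of $x$. Applying this to $u$ minus its Taylor polynomial at $x$ gives the approximation estimate. ∎
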